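# On-Line File Caching with Nested Caches

Claude

*Autonomous unpublished manuscript*

## Abstract

A caching policy is a *stack algorithm* if the cache it keeps with capacity $k$ is always contained in the cache it keeps with capacity $k+1$. For paging, least-recently-used has this inclusion property and is also optimally competitive. When files have sizes and retrieval costs, the standard optimally competitive algorithm lacks the property. We show that inclusion and competitiveness are compatible in this general setting too.

We give a deterministic on-line stack algorithm that is $k$-competitive for every cache size $k$ at once. This ratio is optimal even without inclusion.

We then show that *every* on-line policy can be converted into a randomized stack algorithm that, at each cache size, pays at most $e+\epsilon$ times as much, plus a term independent of the request sequence. The factor $e$ is best possible. The conversion yields an $O(\log k)$-competitive stack algorithm. A deterministic variant has ratio $(4+\epsilon)\,k/(k-h+1)$ against every cache size $h\le k$.

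## 1. Background and Statement of Results

In *file caching*, each file $f$ has a positive integer size and a positive cost. An algorithm starts with an empty cache and serves a sequence of requests to files. If the requested file is absent, the algorithm pays its cost and loads it. It may evict other files, and after each request the total size of the cached files must be at most the cache size. We assume that files are loaded only when requested, since an earlier load can be postponed at no extra cost.

We consider all cache sizes $k\in\{k_0,\dots,K\}$ together and call them *levels*. Every file has size at most $k_0$, so the problem is feasible at every level. A *policy* $A$ specifies an algorithm for each level. We write $\mathrm{cost}(A,k,r)$ for its cost at level $k$ on the sequence $r$, and Opt for the optimal off-line policy. Opt is optimal separately at each level, so its caches need not be nested. Randomized algorithms face an oblivious adversary.

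**Definition 1.** A policy is a *stack algorithm* if, after every request, its caches satisfy $C_{k_0}\subseteq C_{k_0+1}\subseteq\dots\subseteq C_K$. A randomized policy must satisfy this for every outcome of its random choices.

The notion is due to Mattson, Gecsei, Slutz and Traiger [13]. A stack algorithm never pays more with a larger cache, so it is free of Belady's anomaly [5]. All its caches are prefixes of one list of files, and the positions of the requests in that list give its cost at every size. It can also manage a memory hierarchy in which each layer must contain the faster ones.

**Uniform costs and sizes.** Least-recently-used is a stack algorithm [13]. Sleator and Tarjan [15] proved that with a cache of size $k$ it is $k/(k-h+1)$-competitive against a cache of size $h$, and that no deterministic on-line algorithm does better. Its use in memory hierarchies was analyzed in [2, 10]. Randomized algorithms have ratio $\Omega(\log k)$ [11].

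**Arbitrary costs and sizes, one cache.** Young's Landlord algorithm [17], also found by Cao and Irani [8] and extending [16], gives each requested file a credit equal to its cost. When space is needed, it charges every cached file rent in proportion to size and evicts files whose credit runs out. It is $k/(k-h+1)$-competitive [17]. Adamaszek, Czumaj, Englert and Räcke [1], improving on [4], gave an $O(\log k)$-competitive randomized algorithm.

**Arbitrary costs and sizes, nested caches.** Landlord is not a stack algorithm. Take unit-size files $a,b,c,d$ with costs $4,3,2,1$, and request $a,b,c,d,c$. With a cache of size 2, Landlord evicts $b$, then $a$, and pays 10. With a cache of size 3, it evicts $c$ and pays 12.

One can force inclusion by intersecting the caches of all levels $j\ge k$. Level $k$ then inherits the evictions of all those levels, and the resulting bound grows with $K$. For unit sizes, randomization gives an easy partial answer. Evicting with probability inversely proportional to cost is $k$-competitive [14], and this rule is a stack algorithm if all levels make their choices with the same exponential random variables.

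The question we settle is whether a stack algorithm can be competitive for file caching, and with what ratio. We know of no earlier one whose ratio is bounded by a function of $k$ alone. For deterministic algorithms we know of none even when all sizes are 1.

---

**Algorithm Highrise**

Keep a value $\mathrm{credit}_j[f]$, initially 0, for each level $j$ and file $f$. The cache at level $j$ is $C_j=\{f:\mathrm{credit}_j[f]>0\}$. Level $j$ is *overfull* if $\mathrm{size}(C_j)>j$.

On a request to $g$:

1. At every level $j$, set $\mathrm{credit}_j[g]\leftarrow \mathrm{cost}(g)/\mathrm{size}(g)$.
2. **while** some level is overfull:
3. &emsp; Let $j$ be the *largest* overfull level, and let $\Delta=\min_{f\in C_j\setminus\{g\}}\mathrm{credit}_j[f]$.
4. &emsp; For every level $i\le j$ and file $f\ne g$, set $\mathrm{credit}_i[f]\leftarrow\max\{0,\ \mathrm{credit}_i[f]-\Delta\}$.

---

*Figure 1: Credits are measured per unit of size. Rent charged at one level is also charged at all smaller levels.*

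**This paper: the optimal deterministic ratio.** The algorithm in Figure 1 keeps Landlord-style credits [17] at every level and couples the levels.

**Theorem 1.** *Highrise is a stack algorithm, and for every level $k$ and sequence $r$,*
$$\mathrm{cost}(\text{Highrise},k,r)\le k\cdot\mathrm{cost}(\text{Opt},k,r).$$

The ratio is optimal [15]. There is no additive term, and $K$ may be infinite. The difficulty is that level $k$ pays the rent of every larger level. We bound the sum of all these rents with one potential, which takes a maximum over levels separately at each credit threshold.

**This paper: the cost of inclusion for arbitrary policies.** For the remaining results $K$ is finite, and the algorithm knows an upper bound $W$ on the file costs. We write $e$ for Euler's number.

**Theorem 2.** *Let $0<\epsilon\le1$. For every on-line policy $A$ there is a randomized on-line stack algorithm $S$ such that, for all $k$ and $r$,*
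$$\mathbf E\,\mathrm{cost}(S,k,r)\le(e+\epsilon)\,\mathbf E\,\mathrm{cost}(A,k,r)+O(K^2W\log(2K)/\epsilon).$$

The policy $A$ need not be competitive, and its algorithms at different levels may be unrelated. Taking $A$ to be the algorithm of [1] gives the following, which is optimal up to a constant factor [11].

**Corollary 1.** *File caching has a randomized on-line stack algorithm whose expected cost at every level $k$ is at most $O(\log k)\cdot\mathrm{cost}(\text{Opt},k,r)$, plus a term independent of $r$.*

A deterministic version of the conversion recovers Landlord's guarantee against smaller caches, up to a constant factor.

**Theorem 3.** *Let $0<\epsilon\le1$. There is a deterministic on-line stack algorithm $S$ such that, for all levels $h\le k$ and all $r$,*
$$\mathrm{cost}(S,k,r)\le(4+\epsilon)\,\frac{k}{k-h+1}\,\mathrm{cost}(\text{Opt},h,r)+O(K^5W\log(2K)/\epsilon^2).$$

Our last result shows that the factor in Theorem 2 cannot be lowered.

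**Theorem 4.** *For every $\epsilon>0$ there are a finite set of files, a range of levels and a deterministic on-line policy $A$ with the following property. For every $B$ there is a sequence $r$ on which every stack algorithm $S$, even a randomized or off-line one, has a level $k$ with*
$$\mathbf E\,\mathrm{cost}(S,k,r)>(e-\epsilon)\,\mathrm{cost}(A,k,r)+B.$$

The constants $4$ and $e$ come from *on-line bidding*, which Chrobak, Kenyon, Noga and Young [9] and Lin, Nagarajan, Rajaraman and Williamson [12] used to nest solutions of static problems. Those constructions select solutions whose costs are geometrically spaced. Here the costs are not known in advance. We instead space the selected levels geometrically in *cumulative weight*, where the weights record how far each level is behind its target. Meeting many targets through adaptive weights goes back to Blackwell [6] (see also [3]), and slowly changing weights were used to control switching costs by Blum and Burch [7].

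## 2. Analysis of Highrise

**Theorem 1.** *Highrise is a stack algorithm, and $\mathrm{cost}(\text{Highrise},k,r)\le k\cdot\mathrm{cost}(\text{Opt},k,r)$ for all $k$ and $r$.*

**Proof:** Call an execution of lines 3 and 4 a *step at level $j$*, of *amount* $\Delta$. An overfull level contains a file other than $g$, so $\Delta$ is defined, and the step removes a file from $C_j$. Only levels below the total size of the files requested so far can be overfull. Hence the loop terminates. Lines 1 and 4 preserve the inequalities $\mathrm{credit}_i[f]\le\mathrm{credit}_{i+1}[f]$, so the caches are nested at all times.

Fix $k$, and let $O$ be the current cache of Opt at level $k$. We let Opt serve each request first, so $g\in O$ while Highrise acts. Let $Y$ be the total amount of all steps at levels $j\ge k$. The main claim is
$$Y\le\mathrm{cost}(\text{Opt},k,r).\tag{1}$$

For $\tau\ge0$, let $N_j(\tau)$ be the total size of the files $f\notin O$ with $\mathrm{credit}_j[f]>\tau$. Define
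$$E(\tau)=\max_{j\ge k}\big(N_j(\tau)-(j-k)\big),\qquad \Phi=\int_0^\infty E(\tau)\,d\tau .$$
The function $E$ is non-increasing and integer-valued. It is non-negative because of the term $j=k$. Thus $\Phi=\sum_{m\ge1}T_m$, where $T_m$ is the length of the interval $\{\tau\ge 0:E(\tau)\ge m\}$. Initially $\Phi=0$. We consider each kind of event in turn.

- **Opt evicts a file $f$.** Each $N_j(\tau)$ rises by at most $\mathrm{size}(f)$, and only for $\tau<\mathrm{cost}(f)/\mathrm{size}(f)$. So $\Phi$ rises by at most $\mathrm{cost}(f)$.

- **Opt loads $g$.** No $N_j(\tau)$ rises, so $\Phi$ does not rise.

- **Line 1, or a step at a level below $k$.** Neither changes $\Phi$. For line 1 this holds because $g\in O$.

- **A step of amount $\Delta$ at a level $j\ge k$.** Just before the step, let $s=\mathrm{size}(C_j\cap O)$ and $m=k-s+1$. Then $m\ge1$. We show that $T_m$ falls by $\Delta$.

  Level $j$ is overfull, and every file of $C_j\setminus O$ has credit at least $\Delta$ there. So for $\tau<\Delta$,
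  $$N_j(\tau)-(j-k)\ \ge\ (j+1-s)-(j-k)\ =\ m.$$
  Hence $T_m\ge\Delta$.

  A level $i>j$ is not overfull, and $C_i\supseteq C_j$ gives $\mathrm{size}(C_i\cap O)\ge s$. So for every $\tau$,
  $$N_i(\tau)-(i-k)\ \le\ (i-s)-(i-k)\ =\ m-1.$$
  The step does not change these levels. Therefore $T_m$ is determined, both before and after the step, by the levels $i$ with $k\le i\le j$.

  At each such level the step replaces $N_i(\tau)$ by $N_i(\tau+\Delta)$. So $T_m$ falls by exactly $\Delta$. No other $T_{m'}$ rises, and $\Phi$ falls by at least $\Delta$.

Opt has paid for every file that it evicts, and $\Phi\ge0$ at the end. This proves (1).

Now consider the retrievals of Highrise at level $k$. Those made when Opt also retrieves cost at most $\mathrm{cost}(\text{Opt},k,r)$ in total. In any other retrieval, the file $f$ has been in $O$ since its previous request. During that time $\mathrm{size}(f)\cdot\mathrm{credit}_k[f]$ fell from $\mathrm{cost}(f)$ to 0.

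Only steps at levels $j\ge k$ lower these quantities. A step of amount $\Delta$ lowers their sum over $O$ by at most $\Delta\cdot\mathrm{size}(O\setminus\{g\})\le(k-1)\Delta$. So the other retrievals cost at most $(k-1)Y$ in total, and (1) completes the proof. $\diamond$

Highrise may evict more than is necessary. For unit sizes, any stack algorithm can be made to evict only on a miss with a full cache, at no extra cost, as follows.

Give each file a priority, namely the least $j$ for which it is in $C_j$ after the current request (infinity if there is none), and break ties by a fixed order. On a miss, a full cache evicts its file of largest priority. This order is the same at all levels, so the new caches are nested [13]. The new cache at level $k$ always contains $C_k$, because at most $k$ files, one of which is the requested file, have priority at most $k$.

Highrise need not gain from extra space. Take unit sizes and costs and $K=\infty$, and in each round request $h-1$ fixed files and one new file. Eventually each new file causes a step above level $k$ that removes all other files from $C_k$. Level $k$ then pays $h$ per round, while Opt pays 1 at level $h$. Theorem 3 therefore needs a different algorithm.

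## 3. Upper Bounds on the Cost of Inclusion

Let $D=KW$, which bounds the total cost of the files in any cache. Requests arrive at times $t=1,\dots,T$. We simulate an algorithm $A_j$ at each level $j$, and write $x_j(t)\in[0,D]$ for the total cost of the files it evicts at time $t$. For a function $x$ of time and an interval $I$, we write $x(I)=\sum_{t\in I}x(t)$. Over any interval, an algorithm's retrieval cost and eviction cost differ by at most $D$. Over the whole sequence, the eviction cost is at most the retrieval cost.

Both constructions assign each level an integer $\mathrm{rank}_k(t)$ that is non-decreasing in $k$. The smallest level of each rank is a *leader*. Let $L_k(t)$ be the set of leaders whose rank is at least $\mathrm{rank}_k(t)$. After the simulated algorithms serve the request $g$, the stack algorithm sets
$$C_k\ \leftarrow\ (C_k\cup\{g\})\ \cap\bigcap_{j\in L_k(t)}(\text{cache of }A_j).\tag{2}$$
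Level $k$ is *disturbed* at time $t>1$ if $L_k(t)\neq L_k(t-1)$.

**Lemma 1.** *Rule (2) defines a stack algorithm with these properties.*

*(a) The files evicted from $C_k$ at time $t$ cost at most $\sum_{j\in L_k(t)}x_j(t)$ if $k$ is not disturbed, and at most $D$ in any case.*

*(b) If $k$ is disturbed at time $t$, then some level $j$ changes rank at time $t$ and satisfies $\mathrm{rank}_k(t)\le\max\{\mathrm{rank}_j(t-1),\mathrm{rank}_j(t)\}$.*

**Proof:** Every simulated cache contains $g$, so $C_k$ does too. The set $L_k(t)$ contains a level at most $k$, so $\mathrm{size}(C_k)\le k$. Since $L_k(t)\supseteq L_{k+1}(t)$, the caches remain nested.

If $k$ is not disturbed, then before the request $C_k$ lay in the cache of every $A_j$ with $j\in L_k(t)$. A file leaves $C_k$ only if one of these algorithms evicts it. This gives (a).

For (b), a disturbance requires some rank to change. Let $R$ be the largest old or new rank of a level whose rank changes. Each rank above $R$ is held by the same set of levels at both times. So no level with $\mathrm{rank}_k(t)>R$ is disturbed. $\diamond$

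The ranks will be computed from positive weights $\pi_k(t)$. The next lemma, used in both proofs, turns a bound on weighted cost into a bound at every level. In it, $v_k$ is a running cost, $\sigma_k$ is a charge for disturbances, and $b_k$ is a benchmark.

**Lemma 2.** *Let $1\le\gamma\le5$, $0<\epsilon\le1$ and $\Lambda>0$. Put $c=\gamma+\epsilon/2$ and $\eta=\epsilon/(100\Lambda)$. Let $v_k(t),\sigma_k(t),b_k(t)$ be non-negative, with $v_k+\sigma_k\le\Lambda$ and $b_k\le\Lambda$. Define $\pi_k(1)=1$ and*
$$\pi_k(t+1)=\pi_k(t)\,\Big(1+\eta\,\big(v_k(t)+\sigma_k(t)-c\,b_k(t)\big)\Big).$$
*Each update multiplies a weight by a factor in $[0.94,1.01]$. Suppose moreover that*

*(i) $\sum_k\pi_k(t)v_k(t)\le\gamma\sum_k\pi_k(t)b_k(t)$ for every $t$, and*

*(ii) $\sum_{t\le T}\sum_k\pi_k(t)\sigma_k(t)\le\Lambda\sum_{t\le T}\|\pi(t+1)-\pi(t)\|_1$.*

*Then for every $k$,*
$$\sum_t\big(v_k(t)+\sigma_k(t)\big)\le(\gamma+\epsilon)\sum_tb_k(t)+102\,\Lambda\ln K/\epsilon .$$

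**Proof:** Let $\delta=\eta\Lambda=\epsilon/100$. The update factor lies in $[1-c\delta,1+\delta]$, and $c\le5.5$.

Let $V$, $H$ and $U$ be the sums over all $t$ and $k$ of $\pi_kv_k$, $\pi_k\sigma_k$ and $\pi_kb_k$. By (i), $V\le\gamma U$. By (ii) and the update rule, $H\le\delta(V+H+cU)$. Hence
$$H\le\frac{\delta(\gamma+c)}{1-\delta}\,U\le\frac\epsilon2\,U.$$
The sum of the weights changes in total by $\eta(V+H-cU)\le0$. So every final weight is at most $K$.

Fix $k$, and write $u=v_k+\sigma_k$ and $b=b_k$. For $y=\eta(u-cb)$ we have $\ln(1+y)\ge y-y^2$ and $y^2\le\eta\delta(u+c^2b)$. Summing over time gives
$$(1-\delta)\sum_tu(t)\le(c+\delta c^2)\sum_tb(t)+\frac{\ln K}{\eta}.$$
Finally, $c+\delta c^2\le\gamma+0.81\epsilon\le(1-\delta)(\gamma+\epsilon)$. $\diamond$

We write $\Pi_k(t)=\sum_{i\le k}\pi_i(t)$, with $\Pi_{k_0-1}=0$. The weights $\pi(t)$ are known before request $t$, so ranks defined from them can be computed on-line.

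**Theorem 2.** *Let $0<\epsilon\le1$. For every on-line policy $A$ there is a randomized on-line stack algorithm $S$ with $\mathbf E\,\mathrm{cost}(S,k,r)\le(e+\epsilon)\,\mathbf E\,\mathrm{cost}(A,k,r)+O(K^2W\log(2K)/\epsilon)$ for all $k$ and $r$.*

**Proof:** Let $A_j$ be the algorithm of $A$ at level $j$, and condition on the random choices of these algorithms. Draw $\theta$ uniformly from $[0,1)$, once and independently. Use rule (2) with
$$\mathrm{rank}_k(t)=\lfloor\ln\Pi_k(t)-\theta\rfloor .$$
Update the weights as in Lemma 2, with $\gamma=e$, $\Lambda=6KD$, and
$$b_k(t)=x_k(t),\qquad v_k(t)=\mathbf E_\theta\sum_{j\in L_k(t)}x_j(t),\qquad \sigma_k(t)=D\cdot\Pr_\theta[k\text{ is disturbed at time }t].$$
These quantities are determined by $\pi(t-1)$, $\pi(t)$ and $x(t)$. By induction, the weights do not depend on $\theta$. The bounds $v_k+\sigma_k\le\Lambda$ and $b_k\le\Lambda$ are immediate.

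*Condition (i).* Fix $t$, and call the numbers $e^{n+\theta}$ ($n\in\mathbb Z$) *marks*. If $j$ is a leader, then the mark $y=e^{\mathrm{rank}_j+\theta}$ lies in $(\Pi_{j-1},\Pi_j]$. The levels $k$ with $j\in L_k$ are those of rank at most $\mathrm{rank}_j$, and their total weight is less than $e\,y$. Therefore
$$\sum_k\pi_k\sum_{j\in L_k}x_j\ \le\ e\sum_jx_j\cdot\big(\text{sum of the marks in }(\Pi_{j-1},\Pi_j]\big).$$
The expected sum of the marks in an interval $(p,q]$ is $\int_{\ln p}^{\ln q}e^u\,du=q-p$. Taking expectations gives $\sum_k\pi_kv_k\le e\sum_j\pi_jx_j$.

*Condition (ii).* Fix $t>1$. Let $p_j\le q_j$ be the two numbers $\Pi_j(t-1)$ and $\Pi_j(t)$. Then $q_j\le2p_j$. Level $j$ changes rank with probability at most $\ln(q_j/p_j)\le(q_j-p_j)/p_j$. The levels whose rank at time $t$ is at most the larger of $j$'s two ranks have total weight less than $e\,q_j$. By Lemma 1(b),
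$$\sum_k\pi_k(t)\sigma_k(t)\le D\sum_je\,q_j\,\frac{q_j-p_j}{p_j}\le2eKD\,\|\pi(t)-\pi(t-1)\|_1 .$$
Since $2e<6$, condition (ii) follows.

By Lemma 1(a), the expected eviction cost of $S$ at level $k$ is at most $\sum_t(v_k(t)+\sigma_k(t))$. By Lemma 2 this is at most $(e+\epsilon)\,\mathrm{cost}(A,k,r)+102\,\Lambda\ln K/\epsilon$. Add $D$ to pass to retrieval cost, and average over the random choices of $A$. $\diamond$

The random offset allowed condition (i) to hold for every cost vector. Without randomness we will need benchmarks that are non-increasing in the level at every time. The next lemma supplies them.

Let $Q=3KD$ and $M=KQ$. Put $b_{K+1}=0$. At each time $t$, for $j=K,K-1,\dots,k_0$, let $b_j(t)$ be the least number that is at least $b_{j+1}(t)$ and satisfies
$$x_j(I)\le b_j(I)+M\tag{3}$$
for every interval $I$ ending at $t$. These numbers can be computed on-line. By (3) at time $t-1$, we have $b_j(t)\le\max\{b_{j+1}(t),x_j(t)\}$. So $b_j(t)\le D$.

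**Lemma 3.** *Suppose that $p(t)\ge0$ satisfies $x_j(I)\le p(I)+Q$ for all levels $j\ge k$ and all intervals $I$. Then $b_k(I)\le p(I)+M$ for all $I$.*

**Proof:** We show by downward induction on $j$, for $K+1\ge j\ge k$, that $b_j(I)\le p(I)+(K+1-j)Q$ for all $I$. This is trivial for $j=K+1$. For smaller $j$, put $m=(K-j)Q$, and use a second induction on the length of $I=(a,t]$.

If $b_j=b_{j+1}$ throughout $I$, we are done. Otherwise let $u$ be the last time in $I$ with $b_j(u)>b_{j+1}(u)$. Then
$$b_j((u,t])\le p((u,t])+m.$$
Since $b_j(u)$ is minimal, (3) holds with equality for some interval $J=(z,u]$.

If $z\ge a$, then $b_j(J)\le p(J)+Q-M\le p(J)-m$. So $b_j((z,t])\le p((z,t])$. Adding the bound for the shorter interval $(a,z]$ proves the claim.

If $z<a$, subtract (3) for $(z,a]$ from the equality for $J$. This gives $b_j((a,u])\le x_j((a,u])\le p((a,u])+Q$. Hence $b_j(I)\le p(I)+m+Q$. $\diamond$

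**Theorem 3.** *Let $0<\epsilon\le1$. There is a deterministic on-line stack algorithm $S$ with $\mathrm{cost}(S,k,r)\le(4+\epsilon)\frac{k}{k-h+1}\mathrm{cost}(\text{Opt},h,r)+O(K^5W\log(2K)/\epsilon^2)$ for all $h\le k$ and $r$.*

**Proof:** Let $A_j$ be Landlord with a cache of size $j$, and define the benchmarks $b_j$ by (3).

*The benchmarks are small.* We use the following fact from the proof of Theorem 1 in [17]. Let Landlord have size $j$, and let an off-line algorithm have size $h\le j$ and cache $O$. Landlord's credits satisfy $0\le\mathrm{credit}[f]\le\mathrm{cost}(f)$ and vanish outside its cache. Put
$$\Psi=(h-1)\sum_f\mathrm{credit}[f]+j\sum_{f\in O}\big(\mathrm{cost}(f)-\mathrm{credit}[f]\big).$$
On each request, $(j-h+1)$ times Landlord's cost, plus the change in $\Psi$, is at most $j$ times the off-line cost.

Fix $h\le k$, and let $p(t)$ be $k/(k-h+1)$ times the cost that Opt pays at level $h$ at time $t$. We have $0\le\Psi\le2KD$, and $j/(j-h+1)\le k/(k-h+1)$ for $j\ge k$. So $x_j(I)\le p(I)+2KD+D\le p(I)+Q$ for all $j\ge k$ and all $I$. Lemma 3 gives
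$$\sum_tb_k(t)\le\frac{k}{k-h+1}\,\mathrm{cost}(\text{Opt},h,r)+M.\tag{4}$$

*The ranks.* Let $\zeta=\epsilon/20$. Call an integer $n$ *admissible* for $k$ at time $t$ if
$$2^n/(1+\zeta)\le\Pi_k(t)\le(1+\zeta)\,2^{n+1}.$$
Start with $\mathrm{rank}_k(1)=\lfloor\log_2\Pi_k(1)\rfloor$. Afterwards, let $\mathrm{rank}_k(t)$ be the admissible integer nearest to $\mathrm{rank}_k(t-1)$. The new rank is a non-decreasing function of both the old rank and $\Pi_k(t)$, so the ranks stay non-decreasing in $k$.

Use rule (2). Update the weights as in Lemma 2, with $\epsilon/2$ in place of $\epsilon$, and with
$$\gamma=4(1+\zeta)^2\le4+\epsilon/2,\qquad\Lambda=5K(D+KM)/\zeta,\qquad v_k(t)=\sum_{j\in L_k(t)}b_j(t).$$
Let $\sigma_k(t)$ be $D+KM$ if $k$ is disturbed at time $t$, and 0 otherwise. Again $v_k+\sigma_k\le\Lambda$ and $b_k\le\Lambda$.

Each $\Pi_k$ changes by a factor in $[0.94,1.01]$ per request. So a rank changes by at most 1 per request, and it equals $\lfloor\log_2\Pi_k\rfloor$ just after a change.

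*Condition (i).* Fix $t$. By admissibility, the levels of rank at most $n$ have total weight at most $(1+\zeta)2^{n+1}$. Hence
$$\sum_k\pi_kv_k\le\sum_{\text{leaders }j}(1+\zeta)\,2^{\mathrm{rank}_j+1}\,b_j .$$
The vector $b$ is non-negative and non-increasing in $j$. It is thus a non-negative combination of the indicator vectors of the sets $\{j:j\le\ell\}$, and it suffices to bound the right side by $\gamma\sum_k\pi_kb_k$ for those vectors. The leaders $j\le\ell$ have distinct ranks, all at most $\mathrm{rank}_\ell$. So for such a vector the right side is at most $(1+\zeta)2^{\mathrm{rank}_\ell+2}\le\gamma\,\Pi_\ell$, as required.

*Condition (ii).* Suppose the rank of $j$ changes from $n$ at time $t$. The disturbed levels that Lemma 1(b) attributes to $j$ have rank at most $n+1$. Their total weight is at most $(1+\zeta)2^{n+2}$.

At the previous change of $j$'s rank, or at time 1 if there was none, $\Pi_j$ was in $[2^n,2^{n+1})$. Since then it has moved by at least $2^n\zeta/(1+\zeta)$. The weight attributed to $j$ is at most $4(1+\zeta)^2/\zeta\le5/\zeta$ times this movement.

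The total movement of each $\Pi_j$ is at most $\sum_t\|\pi(t+1)-\pi(t)\|_1$. Summing over $j$ and multiplying by $D+KM$ gives (ii).

*The cost.* Fix $k$. For each $j$, divide the times at which $j\in L_k(t)$ into maximal intervals, and apply (3) to each. Such an interval starts at time 1 or when $k$ is disturbed, and at most $K$ of them start at any one time. With Lemma 1(a), this bounds the eviction cost at level $k$ by
$$\sum_t\big(v_k(t)+\sigma_k(t)\big)+KM .$$
Lemma 2 bounds the sum by $(4+\epsilon)\sum_tb_k(t)+204\,\Lambda\ln K/\epsilon$. Now apply (4), add $D$, and note that $\Lambda=O(K^5W/\epsilon)$. $\diamond$

## 4. Lower Bound on the Cost of Inclusion

The construction encodes on-line bidding [9] in a periodic request sequence.

**Theorem 4.** *For every $\epsilon>0$ there are a finite set of files, a range of levels and a deterministic on-line policy $A$ such that, for every $B$, some sequence $r$ forces every stack algorithm $S$ to have $\mathbf E\,\mathrm{cost}(S,k,r)>(e-\epsilon)\,\mathrm{cost}(A,k,r)+B$ at some level $k$.*

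**The adversarial sequence.** Fix $\beta>1$ and an integer $n$. For $i=1,\dots,n$, file $f_i$ has size $2^{i-1}$ and cost $\beta^i$. These files have total size $Z=2^n-1$. One more file $g$ has size $Z$ and cost 1. A *round* requests $f_1,\dots,f_n,g$, and $r$ consists of $N$ rounds.

The levels are $Z,\dots,2Z$. We use only the levels $k_i=2Z-2^{i-1}$, for $i=1,\dots,n$. At level $k_i$, the policy $A$ evicts $f_i$ to make room for $g$, and evicts $g$ to make room for $f_i$. It pays $\beta^i+1$ in each round after the first. At the other levels $A$ is arbitrary.

Give level $k_i$ the weight $\mu_i>0$ determined by $\sum_{i'\ge i}\mu_{i'}=\beta^{-i}$. Thus $\mu_i=\beta^{-i}(1-1/\beta)$ for $i<n$, and $\mu_n=\beta^{-n}$. In each round after the first, the weighted cost of $A$ is
$$\sum_i\mu_i(\beta^i+1)\le n\,\frac{\beta-1}{\beta}+2.\tag{5}$$

**Lemma 4.** *In each round after the first, every stack algorithm has weighted cost at least $e\,n\ln\beta/\beta$.*

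**Proof:** Consider the caches at the end of the preceding round. They all contain $g$. So the cache at level $k_i$ lacks files of total size at least $2^{i-1}$ among $f_1,\dots,f_n$. The files $f_1,\dots,f_{i-1}$ have smaller total size than this. Hence the largest index $m_i$ of a missing file satisfies $m_i\ge i$.

By inclusion, a file missing at level $k_i$ is missing at all the smaller levels $k_{i'}$ with $i'\ge i$. So $m_1\le\dots\le m_n=n$. Let $a_1<\dots<a_u=n$ be the distinct values of the $m_i$, and put $a_0=0$.

The first index $i$ with $m_i>a_{\ell-1}$ is at most $a_{\ell-1}+1$, and it has $m_i=a_\ell$. Thus $f_{a_\ell}$ is missing at every level $k_i$ with $i>a_{\ell-1}$. These levels have total weight $\beta^{-a_{\ell-1}-1}$, and each must retrieve the file in the current round. Using $e^y\ge e\,y$, the weighted cost is at least
$$\sum_{\ell=1}^u\beta^{\,a_\ell-a_{\ell-1}-1}\ \ge\ \frac{e\ln\beta}{\beta}\sum_{\ell=1}^u(a_\ell-a_{\ell-1})\ =\ \frac{e\,n\ln\beta}{\beta}.\qquad\diamond$$

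As $n\to\infty$, the ratio of the bound in Lemma 4 to the bound in (5) tends to $e\ln\beta/(\beta-1)$. This limit tends to $e$ as $\beta\to1$. We may assume $\epsilon<1$. Choose $\beta$ and $n$ so that the ratio exceeds $e-\epsilon$.

Lemma 4 holds for every outcome of the random choices of $S$. Therefore
$$\sum_i\mu_i\Big(\mathbf E\,\mathrm{cost}(S,k_i,r)-(e-\epsilon)\,\mathrm{cost}(A,k_i,r)\Big)$$
tends to infinity with $N$, uniformly in $S$. For large $N$, one of the differences in parentheses exceeds $B$. This proves Theorem 4. $\diamond$

The proof of Theorem 2 also applies when $A$ is off-line, and then gives an off-line $S$. So $e$ is also the exact asymptotic factor by which nested caches can be costlier than separately optimal ones.

## 5. Further Directions

Theorem 1 is exact, but Theorem 3 loses a constant factor. Is there a deterministic stack algorithm with ratio exactly $k/(k-h+1)$ for all $h\le k$? Theorem 4 does not exclude one, since it compares with a particular policy and not with this bound.

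The additive terms in Theorems 2 and 3 depend on the largest level $K$. Can the term at level $k$ be made to depend on $k$ and $W$ only? It would also be useful to implement Highrise without storing a credit for every pair of a level and a file.
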